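\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Probabilistic Evolutionary Process as a diffusion: an exact
solution for creation from nothing and an unending de Sitter phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic evolutionary process (PEP) lets the universe move
towards larger values of $|\Psi|^2$, but it has lacked an equation of
motion. We derive one from three postulates, which leave two constants
free, and solve it exactly for the flat FRW vacuum. When both constants
are positive, the universe starts from zero volume, never returns to it,
and with probability one enters a de Sitter phase that does not end. This
holds for every factor ordering and for a real wave function. The known
Bohmian vacuum inflation, by contrast, is transient and needs a complex
wave function and a special ordering. The solution gives an exact
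relation between time and probability and a second law with a sharp
constant. With matter present, we obtain the late-time expansion of every
state with positive current.
\end{abstract}

\section{Introduction}
In this paper we turn the probabilistic evolutionary process (PEP) of
Khosravi and Sepangi \cite{KS} into an equation of motion and solve it.
Three postulates fix the equation up to two constants,
$\kappa,\sigma\geq0$. When both are positive, an empty flat universe can
start from exactly zero volume, and it then expands for ever at the
asymptotic Hubble rate
\begin{equation}\label{headline}
H=\frac{\sigma}{9}\left(3+|1-p|\right),
\end{equation}
where $p$ is an arbitrary factor ordering parameter. The same solution
provides a clock and an arrow of time. We begin with the two problems to
which these results belong.

\subsection{The problem of time}
A solution $\Psi$ of the Wheeler-DeWitt (WD) equation \cite{DeWitt}
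contains no time \cite{Isham}. If the scale factor $a$ is the only degree
of freedom, no second variable is available to serve as a clock. One
remedy is to measure time by the accumulated Born weight
\cite{Castagnino,HGC2}. Another is to guide $a$ by the phase of $\Psi$, as
in Bohmian cosmology \cite{PNF}, but then a real wave function describes a
static universe.

PEP \cite{KS,KSV} proposes that the universe makes small random steps and
prefers those which increase $|\Psi|^2$. This rule applies to real wave
functions, and it suggests that the cosmological and thermodynamical
arrows of time agree. The rule is qualitative, however. The equations
governing the steps and their connection with semiclassical wave functions
are both posed as open questions in \cite{KS}, and the function relating
time to entropy is left undetermined. We address all three points.

\subsection{Creation from nothing}
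Creation from nothing \cite{Vilenkin,HH} usually relies on a positive
vacuum energy. The main result of \cite{KS} is that PEP may dispense with
it. For one ordering, the flat vacuum WD equation has the solution
$\Psi=a^2$, whose modulus grows without bound, and this is read as an
endless expansion from $a=0$. The de Sitter form of the expansion is
borrowed there from causal dynamical triangulations. From that assumption
follows the formula $t\propto\log|\Psi|^2$, with the warning that it may
need changing at small $a$.

The strongest quantitative result on this model that we know of is due to
He, Gao and Cai \cite{HGC}. They found Bohmian trajectories on which an
empty bubble expands exponentially. This needs a complex wave function and
the ordering $p=-2$ or $p=4$, and the Hubble rate is set by integration
constants. The exponential trajectory does not reach $a=0$ at any finite
time, so a seed bubble must be supplied. The effect also dies out as the
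bubble grows \cite{HGC,HC}. For the flat vacuum we remove all of these
restrictions. The price is the constant $\sigma$. Our family of laws
contains the Bohmian one, and we prove that no member with $\sigma=0$
gives a lasting de Sitter phase in the flat vacuum.

Noise has been used before to soften the initial singularity
\cite{DQ,Keshav} and to produce acceleration in a universe with matter
\cite{Lapi}. Exponential expansion without a cosmological constant also
follows from the absorption of baby universes \cite{AW}. Our model has no
matter or additional universes, and its drift is fixed by a solution of
the unmodified WD equation. The probabilistic tools we use are known and
are credited where they appear.

\section{Probabilistic Evolutionary Process}\label{pep}
We use the volume $v=a^3$ of a comoving cell as the variable. A prime
means $d/dv$, angle brackets denote expectation, and $\hbar=16\pi G=1$.
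Section \ref{nothing} shows that, for any ordering, the WD equation takes
the form $(v\psi')'+U(v)\psi=0$ with $U$ real. The Born weight is
$\rho\,dv$ and the conserved current is $J$, where
\begin{equation}\label{rhoJ}
\rho=|\psi|^2,\qquad J=\tfrac34\,v\,{\rm Im}(\bar\psi\psi').
\end{equation}
We do not require $\rho$ to be normalizable. Our postulates are the
following.
\begin{enumerate}
\item[P1.] In proper time $t$, the volume makes continuous steps without
memory. It obeys an It\^o equation $dv=b(v)\,dt+\sqrt{2D(v)}\,dB_t$, where
$B_t$ is a standard Brownian motion.
\item[P2.] The volumes of disjoint comoving regions add. The variance rate
$2D$ of any region is one and the same continuous function of the volume
of that region, independent of the quantum state.
\item[P3.] The Born weight is a stationary solution of the Fokker-Planck
equation, and its flux is the WD current: $b\rho-(D\rho)'=J$.
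\end{enumerate}
P1 makes the random steps of \cite{KS} precise. P2 says that the
fluctuations single out no cell. P3 is the condition used in stochastic
mechanics \cite{Nelson,Davidson}.

These postulates determine the law. By P2, the covariance rate of two
disjoint regions is
\[
C(v_1,v_2)=D(v_1+v_2)-D(v_1)-D(v_2).
\]
Covariance is bilinear, so splitting the first region gives
$C(v_1+v_3,v_2)=C(v_1,v_2)+C(v_3,v_2)$. Continuity and symmetry then force
$C=2\sigma v_1v_2$ for a constant $\sigma$. Hence $D-\sigma v^2$ is
additive and continuous, and therefore linear. Since $D\geq0$ at both
small and large $v$, we obtain, with P3,
\begin{equation}\label{law}
D=\kappa v+\sigma v^2,\qquad b=\frac{(D\rho)'+J}{\rho},\qquad
\kappa,\sigma\geq0 .
\end{equation}
Both terms of $D$ can occur. To see this, give the $i$-th region the noise
$\sqrt{2\kappa v_i}\,dB^i_t+\sqrt{2\sigma}\,v_i\,dW_t$, with independent
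Brownian motions $B^i$ and $W$. Thus $\kappa$ measures fluctuations which
are independent from place to place, and $\sigma$ measures those common to
all of space. The law does not depend on the normalization of $\psi$, and
its generator is
\begin{equation}\label{generator}
Lf=\rho^{-1}\left[(\rho Df')'+Jf'\right].
\end{equation}

We shall use the standard theory of one-dimensional diffusions \cite{IM}.
On an interval where $\rho D>0$, define
\[
\Phi=\int^v\frac{dx}{\rho D},\qquad \Sigma=\int e^{-J\Phi}\,d\Phi .
\]
Then $\Sigma$ is the scale function and $\rho e^{J\Phi}dv$ is the speed
measure. The facts we need are these.
\begin{itemize}
\item Starting at $v$, the process reaches $v_2>v$ before $v_1<v$ with
probability $[\Sigma(v)-\Sigma(v_1)]/[\Sigma(v_2)-\Sigma(v_1)]$. It
\emph{escapes}, meaning $v\to\infty$, with positive probability if and
only if $\Sigma(\infty)<\infty$.
\item If $\Sigma(0)$ is finite and $\Sigma-\Sigma(0)$ is integrable near
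$0$ against the speed measure, then $v=0$ is reached in finite time with
positive probability.
\item If $\Sigma(0)$ is finite and the speed measure is finite near $0$,
then $v=0$ is a regular boundary. The process can be started there and
reflected there.
\item The transition density with respect to the speed measure is
symmetric.
\end{itemize}

The following example is the one needed later. Let $\rho=v^{m-1}$ with
$m\geq1$, and let $J=0$. Then (\ref{law}) gives
\begin{equation}\label{sde}
dv=\left[\kappa m+\sigma(m+1)v\right]dt+\sqrt{2\kappa v+2\sigma v^2}\,dB_t .
\end{equation}
The Yamada-Watanabe theorem \cite{RY} gives uniqueness of the nonnegative
solution. To construct it, we use the time change known for branching
diffusions in a random environment \cite{Kurtz,BH}.

Let $X$ solve $dX=m\,d\tau+\sqrt{2X}\,d\beta_\tau$ with $X(0)=0$ and
$\beta$ a Brownian motion. Then $2X$ is a squared Bessel process of
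dimension $2m\geq2$. Hence $X(\tau)>0$ for all $\tau>0$ with probability
one, and $X(\tau)$ has the law of $\tau\Gamma_m$ \cite[Ch.~XI]{RY}. Here
$\Gamma_m$ denotes a random variable with density
$x^{m-1}e^{-x}/\Gamma(m)$. Take a Brownian motion $W$ independent of $X$
and set
\begin{equation}\label{exact}
Z_t=\sigma mt+\sqrt{2\sigma}\,W_t,\qquad
\tau_t=\kappa\int_0^te^{-Z_s}ds,\qquad
v_t=e^{Z_t}X(\tau_t).
\end{equation}
It\^o's formula gives
\begin{align*}
de^{Z}&=e^{Z}\left[\sigma(m+1)\,dt+\sqrt{2\sigma}\,dW\right],\\
dX(\tau_t)&=\kappa me^{-Z}dt+\sqrt{2\kappa e^{-Z}X(\tau_t)}\,d\tilde B,
\end{align*}
with a Brownian motion $\tilde B$ independent of $W$. By the product rule,
$v_t$ has the drift and the variance rate of (\ref{sde}). So (\ref{exact})
is the solution with $v_0=0$.

\section{The physics behind PEP}\label{physics}
We first check that (\ref{law}) realizes the original rule. Expanding
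$\Sigma$ shows that the process reaches $v+\delta$ before $v-\delta$ with
probability
\begin{equation}
\frac12+\frac{\rho(v+\delta)-\rho(v)}{4\rho(v)}
+\frac{\delta}{4}\left(\frac{D'}{D}+\frac{J}{\rho D}\right)+O(\delta^2).
\end{equation}
The second term is the preference for larger probability proposed in
\cite{KS}. The remaining corrections come from the varying step size and
from the current. The noise alone does not cause exponential expansion,
since with $b=0$ the drift of $\log v$ would be $-D/v^2\leq0$.

Two members of the family are familiar. For $\kappa=\sigma=0$ we have the
Bohmian law $\dot v=J/\rho$. For $\kappa=3/8$ and $\sigma=0$ we have
Nelson's mechanics \cite{Nelson} for the kinetic term $\frac38vp_v^2$ of
the FRW Hamiltonian. In addition, (\ref{sde}) with $\kappa=1$, $\sigma=0$
and $m=2$ is the length process of two-dimensional causal triangulations
\cite{SYZ}.

An observer inside the universe has access to only one history, so we need
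a way to read time from that history. Suppose $D>0$ and put
\[
y=\log v,\qquad r=v\rho,\qquad \Delta=D/v^2=\sigma+\kappa e^{-y}.
\]
Then $Lf=r^{-1}[(r\Delta f_y)_y+Jf_y]$ and $\Phi_y=1/(r\Delta)$. Assume
that $\psi$ has no zeros for $y\geq y_1$, and define there
\begin{equation}\label{clock}
G(y)=\int_{y_1}^y r(z)\,e^{-J[\Phi(y)-\Phi(z)]}dz,\qquad
F(y)=\int_{y_1}^y\frac{G}{r\Delta}\,dz .
\end{equation}
Differentiation gives $G_y+JF_y=r$, which says that $LF=1$. Suppose now
that
\begin{equation}\label{hyp}
F(\infty)=\infty,\qquad \Delta F_y^2\leq C(1+F)^\gamma
\quad\text{for some }0\leq\gamma<1 .
\end{equation}
Here and below $C$ and $c$ denote positive constants.

Start at $y_0>y_1$ and stop the process at the time $T$ of its first visit
to $y_1$. It\^o's formula reads
\[
F(y_{t\wedge T})=F(y_0)+t\wedge T+M_t ,
\]
where $M$ is a local martingale with quadratic variation rate
$2\Delta F_y^2$. Stopping also at a high level $Y$ shows that $Y$ is
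reached before $t\wedge T$ with probability at most $[F(y_0)+t]/F(Y)$.
This tends to zero as $Y\to\infty$, so the stopped process stays finite.
Fatou's lemma gives $\langle F(y_{t\wedge T})\rangle\leq F(y_0)+t$.

By (\ref{hyp}) and Jensen's inequality,
$\langle M_t^2\rangle\leq Ct^{1+\gamma}$ for $t\geq1$. For any $\eta>0$,
Doob's inequality therefore bounds the probability of
$\sup_{t\leq2^j}|M_t|>\eta2^j$ by $C\eta^{-2}2^{-j(1-\gamma)}$. This is
summable in $j$, so $M_t/t\to0$ by the Borel-Cantelli lemma. Finally, an
escaping history stays above $y_1$ after some rational time, and the
Markov property lets us apply the argument from that time. We have proved
the following \emph{clock property}.
\begin{quote}\it
Under (\ref{hyp}), infinite volume is not reached in finite time, and
$F(y_t)/t\to1$ on almost every escaping history.
\end{quote}

For the example (\ref{sde}) with $\kappa,\sigma>0$ the clock is exact. The
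function
\begin{equation}\label{Fexact}
F(v)=\frac{1}{\sigma m}\log\left(1+\frac{\sigma v}{\kappa}\right)
\end{equation}
satisfies $\rho DF'=v^m/m$, so that $LF=1$. It also satisfies
$DF'^2\leq1/(\sigma m^2)$. Hence $F(v_t)-t$ is a martingale, and for
$v_0=0$
\begin{equation}\label{time}
t=\langle F(v_t)\rangle\qquad\text{for all }t\geq0 .
\end{equation}
By optional stopping, $F(v)$ is also the mean time needed to grow from
nothing to the volume $v$.

\section{Thermodynamical arrow of time and PEP}\label{arrow}
In PEP, configurations are counted with the weight $\rho$. If $f_t$ is the
probability density of $v_t$, the corresponding entropy is
\begin{equation}
S(t)=-\int f_t\log g_t\,dv,\qquad g_t=f_t/\rho .
\end{equation}
When $f_t$ is proportional to $\rho$ on some set and vanishes elsewhere,
$S$ is the logarithm of the weight of that set, as in Boltzmann's formula.
We study $S$ for the solution (\ref{exact}) with $\kappa,\sigma>0$.

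We first bound $S$ on both sides. Given $Z$, the volume $v_t$ has the law
of $\ell\,\Gamma_m$, where $\ell=\kappa\int_0^te^{Z_t-Z_s}ds$. Thus
\[
g_t(v)=\langle \ell^{-m}e^{-v/\ell}\rangle/\Gamma(m).
\]
This is positive. It is also bounded, because
$\ell\geq\kappa t\exp[\min_{s\leq t}(Z_t-Z_s)]$ and the minimum has
Gaussian tails. Hence $S(t)>-\infty$ for $t>0$.

For any $\phi>0$, Gibbs' inequality gives
$S\leq\log\int\phi\rho\,dv-\langle\log\phi\rangle$. Choose
$\phi=(1+\sigma v/\kappa)^{-m-\delta}$ with $\delta>0$. Then
\[
\int\phi\rho\,dv=\left(\frac\kappa\sigma\right)^m
\int_0^1x^{\delta-1}(1-x)^{m-1}dx\leq
\left(\frac\kappa\sigma\right)^m\frac1\delta ,
\]
and (\ref{time}) gives $-\langle\log\phi\rangle=(m+\delta)\sigma mt$. With
$\delta=1/(\sigma mt)$ we find
\begin{equation}\label{upper}
S(t)\leq\sigma m^2t+\log(\sigma mt)+m\log(\kappa/\sigma)+1 .
\end{equation}

To bound the growth of $S$ from below, we adapt the comparison between
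entropy and Green functions known for random walks \cite{BHM}. The bounded
function $u=(1+\sigma v/\kappa)^{-m}=e^{-\sigma m^2F}$ obeys
\[
Lu=-\sigma m^2(1+\sigma v/\kappa)^{-m-1}\leq0 .
\]
Let $0<t_1<t_2$, and let $K$ be the symmetric transition density for the
interval $t_2-t_1$. Since $u(v_t)$ is a supermartingale,
$\int K(z,x)u(x)\rho(x)\,dx\leq u(z)$. The pair $(x,z)=(v_{t_1},v_{t_2})$
has the law $g_{t_1}(x)K(x,z)\rho(x)\rho(z)\,dx\,dz$, so
\[
\left\langle\frac{g_{t_2}(z)\,u(x)}{g_{t_1}(x)\,u(z)}\right\rangle
=\int\frac{g_{t_2}(z)\rho(z)}{u(z)}
\left[\int K(z,x)u(x)\rho(x)\,dx\right]dz\leq1 .
\]
Jensen's inequality now gives
$S(t_2)-S(t_1)\geq\langle\log u(x)-\log u(z)\rangle$. We evaluate the
right-hand side with (\ref{time}) and combine the result with
(\ref{upper}).
\begin{quote}\it
For all $0<t_1<t_2$,
\begin{equation}\label{second}
S(t_2)-S(t_1)\geq\sigma m^2(t_2-t_1),
\end{equation}
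and $S(t)=\sigma m^2t+O(\log t)$ as $t\to\infty$. The constant in
(\ref{second}) is therefore the best possible.
\end{quote}
Time is thus a strictly increasing function of entropy, as proposed in
\cite{KS}, and that function is asymptotically linear with slope
$1/(\sigma m^2)$.

\section{Creation from nothing}\label{nothing}
Consider the metric $ds^2=-dt^2+a^2(t)\,d\vec x^{\,2}$. In the conventions
of \cite{KS}, the Hamiltonian constraint is
\begin{equation}
{\cal H}=\frac{p_a^2}{24a}-a^3V=\frac38vp_v^2-vV=0 ,
\end{equation}
where $V(a)$ is the energy density. The classical Hubble rate $h$
satisfies $h^2=V/6$, and spatial curvature can be included by adding
$-6k/a^2$ to $V$. The relation $\dot v=\frac34vp_v$ fixes the coefficient
of $J$ in (\ref{rhoJ}).

With the usual ordering parameter $p$ \cite{HH}, the WD equation is
\begin{equation}
\Psi_{aa}+\frac pa\Psi_a+24a^4V\Psi=0 .
\end{equation}
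The choice in \cite{KS} is $p=-1$. The Hamiltonian is formally symmetric
for the measure $a^{p+1}da$. Setting $\psi=a^{(p-1)/2}\Psi$ gives
$|\Psi|^2a^{p+1}da=\frac13\rho\,dv$ and
\begin{equation}\label{wd}
\psi_{yy}+\left(16v^2h^2-\frac{n^2}{4}\right)\psi=0,\qquad
n=\frac{|1-p|}{3}.
\end{equation}
Since $\psi_{yy}=v(v\psi')'$, this has the form used in section \ref{pep}.
In the flat vacuum $h=0$, and the solutions are
\begin{equation}\label{vac}
\psi=\begin{cases}c_1v^{-n/2}+c_2v^{n/2},&n>0,\\
c_1\log v+c_2,&n=0,\end{cases}
\end{equation}
with complex $c_1$ and $c_2$. We treat $c_1\neq0$ and $c_1=0$ in turn, and
then add matter.

\subsection{First case}
Let $c_1\neq0$ and $\kappa>0$. Near $v=0$ we have
$\rho\sim|c_1|^2v^{-n}$, so $\Phi(0)$ is finite and $\Sigma-\Sigma(0)$ is
of order $v^n$. For $n=0$ the corresponding orders are $\log^2v$ and
$1/|\log v|$. In both cases $(\Sigma-\Sigma(0))\rho$ is integrable near
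$0$. A small universe in such a state therefore falls back to zero volume
with positive probability.

The late-time behavior does not depend on the coefficients, as long as the
growing solution is present. Let $\sigma>0$, and suppose $c_2\neq0$ or
$n=0$. Then $r_y/r\to1+n$, so $\Phi(\infty)$ is finite and escape has
positive probability. The logarithmic derivative of $re^{J\Phi}$ also
tends to $1+n$, so l'H\^opital's rule gives $G/r\to1/(1+n)$. Hence
$F_y\to1/[\sigma(1+n)]$, and (\ref{hyp}) holds with $\gamma=0$. By the
clock property,
\begin{equation}\label{universal}
\frac{\log a(t)}{t}\to\frac{\sigma(1+n)}{3}
\end{equation}
on almost every escaping history. This is the rate (\ref{headline}).

The one remaining state is $\psi=v^{-n/2}$ with $n>0$. If $n<1$, the same
calculation gives the rate $\sigma(1-n)/3$. If $n\geq1$, then
$\Sigma(\infty)=\infty$ and there is no escape. The constant solution of
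\cite{KS} is this state with $n=2/3$, so it is static only when
$\kappa=\sigma=0$.

Now let $\sigma=0$. For every state (\ref{vac}), the drift
$b=\kappa(1+v\rho'/\rho)+J/\rho$ is bounded above by a constant $C$ for
$v$ beyond some $v_1$. Stop the process when it returns to $v_1$. Then
$v_t+C(j-t)$ is a nonnegative supermartingale for $0\leq t\leq j$, so the
probability that $\sup_{t\leq j}v_t>j^3$ is at most $(v_0+Cj)/j^3$. This
is summable over the integers $j$. Restarting at rational times as in
section \ref{physics}, we find that $v_t=O(t^3)$ on almost every escaping
history.
\begin{quote}\it
If $\sigma=0$, no ordering and no flat vacuum state gives a lasting
exponential expansion. This includes the laws of Bohm and of Nelson.
\end{quote}

\subsection{Second case}
We now come to the main result. Let $c_1=0$, so that $\psi\propto v^{n/2}$.
For $p=-1$ this is the state $\Psi=a^2$ of \cite{KS}. Here $J=0$ and
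$\rho\propto v^{m-1}$ with $m=1+n\geq1$, so the solution (\ref{exact})
applies.

Take $\kappa,\sigma>0$. Since $\tau_t>0$ for $t>0$, the volume becomes
positive at once and remains so. Dufresne's identity \cite{Dufresne}
states that, for $\alpha,\lambda>0$,
\begin{equation}\label{duf}
\int_0^\infty e^{-\alpha s-\lambda W_s}ds\quad\text{has the law of}\quad
\frac{2}{\lambda^2\,\Gamma_{2\alpha/\lambda^2}} .
\end{equation}
With $\alpha=\sigma m$ and $\lambda^2=2\sigma$, it shows that
$\tau_\infty$ is finite and has the law of $\kappa/(\sigma\Gamma_m)$.
Therefore $v_te^{-Z_t}$ converges to $X(\tau_\infty)>0$. Because $X$ and
$\tau_\infty$ are independent, the limit equals $\kappa\xi/\sigma$, where
$\xi$ is distributed as a ratio of two independent copies of $\Gamma_m$.

We can also find the event horizon, whose proper radius is
$R(t)=a(t)\int_t^\infty ds/a(s)$. As $t\to\infty$, the ratio
$X(\tau_t)/X(\tau_{t+s})$ tends to $1$ uniformly in $s\geq0$. Hence
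\[
R(t)=(1+o(1))\int_0^\infty e^{-(Z_{t+s}-Z_t)/3}ds .
\]
The law of this integral is independent of $t$. It is given by (\ref{duf})
with $\alpha=\sigma m/3$ and $\lambda^2=2\sigma/9$, and equals the law of
$9/(\sigma\Gamma_{3m})$. Together with the first case, this proves the
following.
\begin{quote}\it
Let $\kappa,\sigma>0$ and let $p$ be any real number. Put $m=1+|1-p|/3$
and $H=\sigma m/3$. Up to normalization, $\psi=v^{n/2}$ is the only flat
vacuum state in which the universe cannot fall back to zero volume. In
this state there is a unique process with $a(0)=0$. With probability one,
$0<a(t)<\infty$ for all $t>0$, and
\begin{equation}\label{main}
a(t)=(1+o(1))\left(\frac{\kappa\xi}{\sigma}\right)^{1/3}
\exp\left(Ht+\frac{\sqrt{2\sigma}}{3}W_t\right),\qquad t\to\infty ,
\end{equation}
where $\xi$ has density proportional to $\xi^{m-1}(1+\xi)^{-2m}$. In
particular, $t^{-1}\log a(t)\to H$. The space-time has an event horizon,
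and $1/R(t)$ converges in law to $H\,\Gamma_{3m}/(3m)$, which has mean
$H$.
\end{quote}
Both constants are necessary. If $\kappa=0$, the solution of (\ref{sde})
which starts at zero stays there. If $\sigma=0$, then $v_t$ has the law of
$\kappa t\,\Gamma_m$, so the universe is created but $a$ grows only as
$t^{1/3}$.

Some consequences involve neither constant. Asymptotically, the variance
of $\log a$ grows by $2/(3m)$ per mean e-fold, and by section \ref{arrow}
the entropy grows by $3m$ per mean e-fold. For the ordering of \cite{KS}
we have $m=5/3$ and $H=5\sigma/9$, and these two numbers are $2/5$ and
$5$.

For the same ordering, write ${\cal P}=|\Psi|^2=a^4$ and
${\cal P}_0=(\kappa/\sigma)^{4/3}$. Then (\ref{time}) becomes
\begin{equation}\label{timeprob}
t=\frac{3}{5\sigma}\left\langle
\log\left[1+({\cal P}/{\cal P}_0)^{3/4}\right]\right\rangle .
\end{equation}
By (\ref{main}), almost every single history satisfies
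$t\sim\frac{9}{20\sigma}\log({\cal P}/{\cal P}_0)$ at late times. This is
the logarithmic formula of \cite{KS}, now derived without assuming de
Sitter expansion. Equation (\ref{timeprob}) also supplies the modification
at small $a$ which was anticipated there.

\subsection{Third case}
We finally connect the process with semiclassical wave functions. Let $V$
be a finite sum of terms proportional to $v^{-(1+w_i)}$ with
$-1\leq w_i<1$. Let $w$ be the smallest $w_i$, and suppose its term is
positive. This covers radiation, dust, the open vacuum, and a positive
cosmological constant with curvature of either sign. Put $\mu=(1+w)/2$ and
$h_\infty=\lim_{v\to\infty}h$, so that $h$ is asymptotic to a multiple of
$e^{-\mu y}$.

Take $\kappa>0$ and any state with $J>0$, normalized so that $J=1$. Such a
state has no zeros. Also $\Sigma=-e^{-\Phi}$ is bounded above, so escape
has positive probability.

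For large $y$, let $Q=(16v^2h^2-n^2/4)^{1/2}$ and $\theta=\int Q\,dy$.
Then $Q$ grows as $e^{(1-w)y/2}$, while $Q_y/Q$ and $Q_{yy}/Q$ are
bounded. Hence $Q^{-1/2}(Q^{-1/2})_{yy}$ is integrable at infinity. By the
Liouville-Green theorem \cite[Ch.~6]{Olver}, (\ref{wd}) has solutions
$\psi_\pm\sim Q^{-1/2}e^{\pm i\theta}$ whose derivatives are asymptotic to
$\pm iQ\psi_\pm$. Writing $\psi=A_+\psi_++A_-\psi_-$, we get
$J=\frac34(|A_+|^2-|A_-|^2)$ and
\begin{equation}\label{rwkb}
r=(1+o(1))\frac{\chi(\theta)}{3h},\qquad
\chi(\theta)=\frac{|A_+e^{i\theta}+A_-e^{-i\theta}|^2}{|A_+|^2-|A_-|^2}.
\end{equation}
The function $\chi$ is positive and periodic. Over a period, the mean of
$1/\chi$ is $1$ and the mean of $\chi$ is $1/\epsilon$, where
\begin{equation}
\epsilon=\frac{|A_+|^2-|A_-|^2}{|A_+|^2+|A_-|^2}\in(0,1].
\end{equation}

In the integrals below, $\chi^{\pm1}$ may be replaced by its mean to
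leading order. Indeed, its deviation from the mean is $Q^{-1}$ times the
$y$-derivative of a bounded function. An integration by parts against a
weight with bounded logarithmic derivative therefore gains a factor
$1/Q$, which tends to zero.

Suppose first that $\sigma>0$, so that $\Delta\to\sigma$. As $y\to\infty$,
uniformly for bounded $s$,
\[
\frac{h(y)}{h(y-s)}\to e^{-\mu s},\qquad
\Phi(y)-\Phi(y-s)\to\frac{3h_\infty s}{\sigma}.
\]
Put $z=y-s$ in (\ref{clock}). The integrand of $3hG$ is bounded by
$Ce^{-cs}$, because either $\mu>0$ or $h_\infty>0$. Thus
\[
3hG\to\frac1\epsilon\int_0^\infty e^{-(\mu+3h_\infty/\sigma)s}ds
=\frac{\sigma}{\epsilon(\sigma\mu+3h_\infty)},\qquad
F_y=\frac{1+o(1)}{\epsilon(\sigma\mu+3h_\infty)\,\chi(\theta)} .
\]
So $F/y\to1/[\epsilon(\sigma\mu+3h_\infty)]$, and (\ref{hyp}) holds with
$\gamma=0$.

Suppose next that $\sigma=0$, so that $\Delta=\kappa e^{-y}$. Then
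$r\leq Ce^{\mu y}$ and $\Phi_y\geq ce^{(1-\mu)y}$. By l'H\^opital's rule,
\[
G\leq C\int_{y_1}^ye^{\mu z}
\exp\left[-c\left(e^{(1-\mu)y}-e^{(1-\mu)z}\right)\right]dz
=O(e^{(2\mu-1)y})=O(e^{wy}).
\]
Integrating $G_y+F_y=r$ gives $F=\int_{y_1}^yr\,dz-G$. Since $w<\mu$, the
term $G$ is negligible, and (\ref{rwkb}) gives
$F\sim t_{\rm cl}/\epsilon$. Here $t_{\rm cl}=\int_{y_1}^ydz/(3h)$ is the
classical Friedmann time. Moreover
$\Delta F_y^2=G^2/(r^2\Delta)=O(e^{wy})$. So (\ref{hyp}) holds, with
$\gamma=0$ for $w\leq0$ and $\gamma=w/\mu<1$ for $w>0$.

It remains to examine $v=0$. The term $16v^2h^2$ in (\ref{wd}) decays
exponentially as $y\to-\infty$, so the solutions are asymptotic to
(\ref{vac}) there \cite[Ch.~XI]{Hartman}. A solution with $c_1=0$ is a
multiple of a real one, so $J\neq0$ forces $c_1\neq0$. If $n<1$, then
$\Phi(0)$ and $\int_0\rho\,dv$ are both finite, and the boundary is
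regular. The reflected process can then start from nothing, and it escapes
with probability one because $\Sigma(\infty)<\infty$. The clock property
now gives the result.
\begin{quote}\it
For $\kappa>0$, every ordering and every state with $J>0$, almost every
escaping history satisfies
\begin{align}
\frac{\log a(t)}{t}&\to\epsilon\left[h_\infty+\frac{\sigma(1+w)}{6}\right]
&&\text{if }\sigma>0,\label{late1}\\
\frac{t_{\rm cl}(a(t))}{t}&\to\epsilon&&\text{if }\sigma=0.\label{late2}
\end{align}
If $-2<p<4$, the process reflected at zero can start from $a=0$, and it
escapes with probability one.
\end{quote}
For a cosmological constant, $V\to2\Lambda$, both formulas give the rate
$\epsilon\sqrt{\Lambda/3}$, whatever $\kappa$, $\sigma$ and $p$ may be. A
purely outgoing state has $\epsilon=1$ and reproduces the classical rate.
For $\sigma=0$, such a state follows the Friedmann law asymptotically for
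all the matter considered. For the open vacuum $w=-1/3$, and
(\ref{late1}) gives an unending expansion at the rate $\epsilon\sigma/9$.

\section{Conclusions}
Three postulates reduce PEP to the diffusion (\ref{law}). For the flat
vacuum and any ordering, this diffusion has a solution which begins at
zero volume, never returns, and ends in the de Sitter phase (\ref{main}).
The Hubble rate (\ref{headline}) is shared by all flat vacuum states that
contain the growing solution. The exact solution also gives the relation
(\ref{timeprob}) between time and probability and the sharp second law
(\ref{second}). With matter, (\ref{late1}) and (\ref{late2}) connect the
process with classical cosmology.

These results follow from P1--P3, which are physical assumptions that we
have not derived from a full theory of quantum gravity. In particular, we
have shown that $\sigma>0$ is necessary for a lasting de Sitter phase in
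the flat vacuum, but we have not computed $\sigma$. The histories are not
differentiable, so ``de Sitter'' refers to the expansion law and the
horizon, and not to pointwise curvature. The fluctuations per e-fold in
the vacuum are of order one, and we do not propose this phase as a model
of the observed acceleration.

Two kinds of state behave differently. A real wave function with nodes
confines the process, because $\Phi$ diverges at each node. For the closed
vacuum, the state $\psi=I_{3n/4}(6\sqrt k\,v^{2/3})$ has
$r_y/r\sim8\sqrt k\,e^{2y/3}$, so that $F_y=O(e^{-2y/3})$ when $\sigma>0$.
Then $F(\infty)<\infty$, which is Feller's criterion for infinite volume
to be reached in finite time. Extending the law to several degrees of
freedom, where the DeWitt metric is indefinite, remains open.

\end{document}
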